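# Algebraic decay of the survival probability in the weakly ergodic phase of the "multifractal" Rosenzweig–Porter model

Claude

*Autonomous unpublished manuscript*

## Abstract

**We find the long-time behavior of the averaged survival probability $R(t)$ in the weakly ergodic phase of the Rosenzweig–Porter ensemble with a large-deviation distribution of hopping. We work in the thermodynamic limit and make no Wigner–Weisskopf approximation. The result depends only on a local tail index $\mu$. For $1<\mu<2$, where a stretched exponential with exponent $\mu-1$ was predicted, we prove that $R(t)\sim C_\mu t^{-\mu(\mu-1)/(\mu+1)}$ and compute $C_\mu$. At $\mu=1$ the time-averaged survival probability is of order $1/\ln t$, and for $\mu<1$ it stays bounded away from zero. The slow decay comes from strongly bound pairs of sites in the tails of the spectrum.**

## 1 Introduction

Rosenzweig–Porter (RP) ensembles with broadly distributed hopping serve as simple models of quantum dynamics on hierarchical graphs [1–4]. Khaymovich and Kravtsov [1] classified their dynamics using the Wigner–Weisskopf approximation in the form given by Monthus [3]. Their main result is the law $R(t)\approx\exp[-(E_0t)^\kappa]$, with an explicit $\kappa$. It was proposed for both the multifractal and the weakly ergodic phase.

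Later work went beyond this approximation when the diagonal disorder is the largest energy scale. Lunkin and Tikhonov [5] studied a narrow energy strip of the Lévy-RP model by the cavity method. They found that $\kappa=\mu-1$ describes short times, while the long-time stretch exponent is $\mu/2$. The supersymmetric treatments [6] concern the same regime.

In the weakly ergodic phase the hopping dominates, and the relevant limit is that of Lévy matrices [7]. Their static properties are well studied. These include the density of states [8,9], delocalization for $\mu>1$ [10–12], and localization at large energies for $\mu<1$ [10,11,13]. We are not aware of a determination of their survival probability, or of any treatment of the weakly ergodic dynamics that goes beyond [1].

In this paper we solve that problem. The decay turns out not to be a stretched exponential with any exponent.

### 1.1 The model

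Let $H$ be a real symmetric $N\times N$ matrix with diagonal entries in $[-W/2,W/2]$. Its off-diagonal entries are i.i.d., with independent symmetric signs and

$$|H_{nm}|=N^{-g/2},\qquad \text{probability density of } g\ \propto\ N^{F(g)}. \tag{1}$$

The function $F:\mathbb R\to[-\infty,0]$ is concave, has maximum $0$, and tends to $-\infty$ at both ends. We assume that it is $C^1$ near the smaller root $g_*$ of $F(g)=-1$. Define $\mu$, $\alpha$ and $E_0$ by

$$\mu=2\alpha=2F'(g_*),\qquad N\,\mathbb P(|H_{12}|>E_0)=1. \tag{2}$$

We consider $g_*<0$ and $0<\mu<2$. This is the part of the weakly ergodic phase classified in [1] as stretched-exponential ($\mu>1$) or frozen ($\mu<1$). In the notation of [1], $g_*=2\tau^*$ and $\kappa=\mu-1$.

With time measured in units of $1/E_0$, we study

$$R(t)=\lim_{N\to\infty}\big\langle |(e^{-itH/E_0})_{11}|^2\big\rangle,\qquad \overline R(T)=\frac1T\int_0^\infty e^{-t/T}R(t)\,dt . \tag{3}$$

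Brackets denote the disorder average. The observable and the order of limits are those of [1].

### 1.2 Dynamical phases

Let $Z$ be the positive stable variable with $\langle e^{-xZ}\rangle=e^{-x^\alpha}$. For $\mu>1$ set

$$\Phi(u)=\frac{u^\alpha}{\langle(1+uZ)^{1-\alpha}\rangle},\qquad B=\frac{\sqrt\pi\,\Gamma(\alpha-\frac12)}{\Gamma(\alpha)},\qquad D=\mu\,\Gamma(1-\alpha)B. \tag{4}$$

**Theorem.** *The limit $R(t)$ exists and depends on $F$ and $W$ only through $\mu$.*

*(i) If $1<\mu<2$, then as $t\to\infty$*

$$R(t)\sim C_\mu\,t^{-\theta},\qquad \theta=\frac{\mu(\mu-1)}{\mu+1}=\frac{\kappa(1+\kappa)}{2+\kappa}, \tag{5}$$

$$C_\mu=\frac1{2\Gamma(1-\theta)}\int_0^\infty\Big(\frac{\Phi(u)}{D}\Big)^{\frac{\mu}{\mu+1}}\Big\langle\frac{Z}{(1+uZ)^2}\Big\rangle\,du\ \in(0,\infty). \tag{6}$$

*(ii) If $\mu=1$, then $c/\ln T\le\overline R(T)\le C/\ln T$ for large $T$.*

*(iii) If $\mu<1$, then $\liminf_{T\to\infty}\overline R(T)>0$.*

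Parts (i) and (ii) are the new results. Part (iii) is expected from the known localization [10,13], and we include it because its proof is short.

For the log-normal model, $F(g)=-(g-\gamma)^2/(4p\gamma)$, the condition $g_*<0$ reads $\gamma<4p$, and $\mu=2/\sqrt{p\gamma}$. Hence in the whole region $1/p<\gamma<\min(4p,4/p)$,

$$\theta=\frac{2\,(2-\sqrt{p\gamma})}{\sqrt{p\gamma}\,(2+\sqrt{p\gamma})}.$$

For example, at $p=1$ and $\gamma=16/9$ the survival probability decays as $t^{-3/10}$, whereas [1] predicts $\exp(-\sqrt t\,)$.

### 1.3 The mechanism

The following picture is heuristic and is not used in the proofs. A bond of strength $E\gg1$ binds two sites into a pair with levels $\pm E$, as at the extreme edge of the spectrum [14]. These levels have density $\rho\propto E^{-1-\mu}$.

A pair decays into other pairs of nearly the same energy. A fraction $\rho\lambda$ of all sites is resonant within a width $\lambda$. One of them is coupled with amplitude of order $\lambda$ when $\rho\lambda\cdot\lambda^{-\mu}\sim1$. This gives $\lambda\sim E^{-(\mu+1)/(\mu-1)}$.

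At time $t$, therefore, the pairs above the energy

$$E_t=t^{(\mu-1)/(\mu+1)}$$

have not yet decayed. Their weight is $E_t^{-\mu}=t^{-\theta}$. The calculation in [1] uses a single level spacing for the whole spectrum and so misses them.

Sections 2 and 3 set up the cavity equation and estimate the contribution of one strong bond. Section 4 computes $\overline R$. Section 5 derives a sum rule, which Section 6 uses to remove the time average. Section 7 treats $\mu\le1$. The limit $N\to\infty$ is justified in Appendix A.

## 2 Cavity equation in the thermodynamic limit

The limiting system lives on the Poisson weighted infinite tree. At each vertex, independently, the squared hopping amplitudes $\xi_k$ to the children form a Poisson process of intensity $\alpha\xi^{-1-\alpha}d\xi$. We use three results of Bordenave, Caputo and Chafaï [9].

1. The hopping operator $\mathcal H$ is almost surely essentially self-adjoint on finitely supported vectors.
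2. Its spectral measure $\nu$ at the root satisfies $\langle\nu((x,\infty))\rangle\sim\frac12x^{-\mu}$ as $x\to\infty$.
3. For $z=E+i\eta$ with $\eta>0$, the Green's function $G(z)=\int\nu(dx)/(x-z)$ obeys

$$G=-1/U,\qquad U=X+iY=z+\sum_{k\ge1}w_k,\qquad w_k=\xi_kG_k . \tag{7}$$

Here the $G_k$ are the Green's functions of the subtrees. They are i.i.d. copies of $G$, independent of the $\xi_k$.

The tree is bipartite, so $\nu$ is even and we may take $E\ge0$. By Appendix A, $R(t)=\langle|A(t)|^2\rangle$ with $A(t)=\int e^{-ixt}\nu(dx)$. Plancherel's identity gives

$$\overline R(T)=\frac\eta\pi\int\langle|G(E+i\eta)|^2\rangle\,dE,\qquad \eta=\frac1{2T}. \tag{8}$$

We use the notation

$$b=1+|E|,\qquad \rho=\alpha b^{-1-\mu},\qquad y_k=\operatorname{Im}w_k,\qquad V=\sum_k|w_k|,\qquad s=Y/|U|,$$

$$a=\langle|G|^\alpha\rangle,\qquad m=\langle(\operatorname{Im}G)^\alpha\rangle,\qquad \sigma=[\Gamma(1-\alpha)m]^{1/\alpha},\qquad \lambda=\eta+\sigma .$$

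Thus $\operatorname{Im}G=Y|G|^2=s|G|$. The constants $c,C>0$ do not depend on $E$ or $\eta$, and $\asymp$ denotes two-sided bounds with such constants. We assume that $\eta$ is below a small constant. The notation $\langle f;\mathcal A\rangle$ means the average of $f\mathbf 1_{\mathcal A}$.

The exponential formula for Poisson processes gives

$$Y\overset{d}{=}\eta+\sigma Z,\qquad V\overset{d}{=}[\Gamma(1-\alpha)a]^{1/\alpha}Z. \tag{9}$$

The variable $Z$ has tail $O(x^{-\alpha})$ and finite moments of every real order $q<\alpha$. For such $q$, therefore, $\langle Y^q\rangle\asymp\lambda^q$ and $(Y/\lambda)^q$ is uniformly integrable.

**Lemma 1.** *Let $g_k$ be bounded i.i.d. variables in the upper half-plane, independent of the $\xi_k$. For $\beta>0$,*

$$\Big|\Big\langle\Big(z+\sum_k\xi_kg_k\Big)^{-\beta}\Big\rangle\Big|\le C_\beta|z|^{-\beta}, \tag{10}$$

*where $C_\beta$ does not depend on the law of $g_k$. Moreover,*

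$$\langle|G|^\beta\rangle\le C_\beta|z|^{-\beta}\ \ (\beta<1),\qquad a\le Cb^{-\alpha},\qquad \langle\operatorname{Im}G\rangle\le C\rho+\eta/E^2\ \ (E\ge1). \tag{11}$$

*Proof.* We rotate a contour, as in [8,10]. Put $Q=\Gamma(1-\alpha)\langle(-ig)^\alpha\rangle$, so that $|\arg Q|\le\pi\alpha/2$. The exponential formula gives

$$\Big\langle\Big[-i\Big(z+\sum_k\xi_kg_k\Big)\Big]^{-\beta}\Big\rangle=\frac1{\Gamma(\beta)}\int_0^\infty\tau^{\beta-1}e^{i\tau z-Q\tau^\alpha}d\tau .$$

For $E\ge0$ rotate the contour to $\arg\tau=\pi(1-\alpha)/4$, and for $E<0$ rotate it the opposite way. On the new ray $\operatorname{Re}(Q\tau^\alpha)\ge0$ and $\operatorname{Im}(\tau z)\ge c|\tau z|$. This proves (10).

Now take $g_k=G_k$. For $\beta<1$ we have $\operatorname{Re}(-iG)^\beta\ge\cos(\pi\beta/2)|G|^\beta$, which gives the first bound in (11). The unrotated integral with $\beta=\alpha$ gives $a\le C/\operatorname{Re}Q\le C/a$. Together these two bounds give $a\le Cb^{-\alpha}$.

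Finally, take $\beta=1$ and use $|e^{-Q\tau^\alpha}-1|\le|Q||\tau|^\alpha$ on the rotated ray. We obtain $|\langle G\rangle+1/z|\le Ca|z|^{-1-\alpha}$, which implies the last bound. ∎

## 3 Contribution of one strong bond

The Mecke formula [16] replaces a sum over the children by an integral over one added child. Primes will denote an independent copy of the tree, used as the added subtree. Tildes will denote the root variables after the addition.

In terms of $r=|w|$, the added child has intensity $\alpha|G'|^\alpha r^{-1-\alpha}dr$, and $\tilde U=U+rG'/|G'|$. Inserting $1=\sum_k|w_k|/V$ gives, for every $f\ge0$,

$$\langle f(U)\rangle=\Big\langle|G'|^\alpha\int_0^\infty\frac{\alpha r^{-\alpha}}{r+V}\,f(\tilde U)\,dr\Big\rangle. \tag{12}$$

When $X'\neq0$ we can use $\tilde X$ as the integration variable:

$$r=|U'|\,\frac{X-\tilde X}{X'},\qquad \tilde Y=Y+rs'=Y+Y'\,\frac{X-\tilde X}{X'}. \tag{13}$$

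### 3.1 Lower bound

Fix a sign and a constant $K$, and let $\mathcal A_K=\{\pm X\ge b/K,\ V\le K\}$. On this event $|X|\asymp|U|\asymp b$.

Suppose both copies lie in $\mathcal A_K$ and $|\tilde X|\le b/2K$. Then (13) gives $r\asymp b$ and $\tilde Y\asymp Y+Y'$. Hence, with constants depending on $K$,

$$\langle f(U)\rangle\ge c\rho\,\Big\langle\int_{|\tilde X|\le b/2K}f(\tilde X+i\tilde Y)\,d\tilde X;\ \mathcal A_K\cap\mathcal A_K'\Big\rangle. \tag{14}$$

**Lemma 2.** *For a large constant $K_1$, the event $\mathcal B=\{Y\ge\lambda/K_1,\ |U|\le K_1\lambda\}$ satisfies $\mathbb P(\mathcal B)\ge c\rho\lambda$. Consequently,*

$$\sigma^\alpha\ge c\rho\lambda^{1-\alpha},\qquad \langle|G|^2\rangle\ge c\rho/\lambda . \tag{15}$$

*Proof.* By (11) and Markov's inequality, $\mathbb P(|U|<2b/K)\le CK^{-\alpha}$. Combine this with (9). For a large fixed $K$, all small $\lambda$, and one of the two signs, the event

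$$\mathcal A^0=\mathcal A_K\cap\{\lambda/K\le Y\le K\lambda\} \tag{16}$$

has probability at least $1/4$. Restricting (14) to $\mathcal A^0\cap\mathcal A^{0\prime}$ and to $|\tilde X|\le\lambda$ proves the first claim for small $\lambda$.

If $\lambda$ is not small, then $b$ is bounded, because $\sigma\le Ca^{1/\alpha}\le C/b$. In that case (9) and $|U|\le b+V$ give $\mathbb P(\mathcal B)\ge1/2$ for large $K_1$.

On $\mathcal B$ we have $\operatorname{Im}G\asymp|G|\asymp1/\lambda$, and (15) follows. ∎

### 3.2 Upper bound

Put $d=Y+|U|s'$, so that $d\le2|U|$. We have $|\tilde U|\ge\big|r-|U|\big|$ and $|\tilde U|\ge\tilde Y\ge d-\big|r-|U|\big|$. Therefore

$$3|\tilde U|\ge\big|r-|U|\big|+d. \tag{17}$$

For $E\ge1$, call $\mathcal R=\{|U|\le E/2\}$ the resonant event.

**Lemma 3.** *Let $f=|G|^pY^q\mathbf 1_{\mathcal R}$ with $q\ge0$ and $p-q+\alpha>1$. Then the $r$-integral in (12) is at most*

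$$\frac CE\,|G|^\alpha d^{\,q}\int_0^{\min(|U|,E)}(x+d)^{-p}dx. \tag{18}$$

*Proof.* The condition $|\tilde U|\le E/2$ implies $r+V\ge E/2$ and $\big|r-|U|\big|\le E/2$. For $|U|/2\le r\le2|U|$ we have $\tilde Y\le2d$, and (17) gives (18).

The remaining values of $r$ contribute only if $|U|\le E$. For $r<|U|/2$ use $\tilde Y\le d$ and $|\tilde U|\ge|U|/2$. For $r>2|U|$ use $\tilde Y\le rd/|U|$ and $|\tilde U|\ge r/2$. Each range contributes at most $CE^{-1}d^{\,q}|U|^{1-\alpha-p}$. This is bounded by (18), since $d\le2|U|$. ∎

## 4 Level widths and the time-averaged survival probability

In Sections 4–6 we assume $1<\mu<2$. Then (15) gives $\sigma\ge c\rho^{1/(\mu-1)}$. In particular, $\ln(E/\lambda)\le C\ln E$ for large $E$.

### 4.1 Asymptotics at large energy

**Proposition 4.** *As $E\to\infty$, uniformly in $\eta$,*

$$m=(1+o(1))\,B\rho\,\langle(Y+Y')^{1-\alpha}\rangle+o(\lambda^\alpha), \tag{19}$$

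$$\langle|G|^2\rangle=(1+o(1))\,\pi\rho\,\langle(Y+Y')^{-1}\rangle+O(E^{-2}). \tag{20}$$

*Proof.* **Step 1: moment bounds.** Let $\mathcal G=\{V\le\sqrt E\}$. Its probability tends to one. We claim that

$$\langle|G|^pY^q\rangle\le CE^{-p}\lambda^q,\qquad \langle|G|^pY^q;\mathcal G^c\rangle=o(E^{-p}\lambda^q) \tag{21}$$

for $(p,q)=(\alpha,0),\ (\alpha,-1),\ (\mu-1,0),\ (1,1-\alpha),\ (\alpha,1-\alpha)$.

Outside $\mathcal R$ both bounds follow from $|G|\le2/E$ and uniform integrability, since $q<\alpha$. It remains to show that $\mathcal R$ contributes $o(E^{-p}\lambda^q)$. These contributions are finite because $|G|\le1/\eta$.

Apply Lemma 3 with exponents $(\alpha,0)$, and use $\tilde Y\ge Y$. For $j=0,1$ this gives

$$\langle|G|^\alpha Y^{-j};\mathcal R\rangle\le CaE^{-\alpha}\langle|G|^\alpha Y^{-j}\rangle\le CE^{-\mu}\langle|G|^\alpha Y^{-j}\rangle .$$

This settles the first two pairs. The third follows because $|G|^{\mu-1}\le E^{1-\alpha}|G|^\alpha$ on $\mathcal R$.

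Next let $\Lambda=\langle|G|Y^{1-\alpha};\mathcal R\rangle$. Since $s'=Y'|G'|$,

$$|GG'|^\alpha d^{1-\alpha}\le|G'|^\alpha\,|G|^\alpha Y^{1-\alpha}+|G|^{\mu-1}\,|G'|Y'^{\,1-\alpha}. \tag{22}$$

On $\mathcal R$ we have $|G|^\alpha\le E^{1-\alpha}|G|$. So the average of (22) is at most $CE^{-\mu}(\lambda^{1-\alpha}+E\Lambda)$. Considering $d\ge\lambda$ and $d<\lambda$ separately also gives

$$d^{1-\alpha}\ln(1+E/d)\le C\,(d^{1-\alpha}+\lambda^{1-\alpha})\ln E .$$

Lemma 3 with exponents $(1,1-\alpha)$ now yields

$$E\Lambda\le CE^{-\mu}\ln E\;(\lambda^{1-\alpha}+E\Lambda).$$

Hence $E\Lambda=o(\lambda^{1-\alpha})$, which settles the last two pairs.

**Step 2: negligible contributions.** Outside $\mathcal R$ we have $|G|^2\le4/E^2$. The contribution to $m$ from outside $\mathcal R$ is at most

$$CE^{-\mu}\langle\min(Y,E)^\alpha\rangle\le CE^{-\mu}\lambda^\alpha\ln E=o(\lambda^\alpha).$$

On $\mathcal R$ we use (12), with $(p,q)=(\mu,\alpha)$ for $m$ and $(p,q)=(2,0)$ for $\langle|G|^2\rangle$. By Lemma 3, the $r$-integrals are at most $C|G|^\alpha d^{1-\alpha}/E$ and $C|G|^\alpha/(EY)$, respectively. By (21) and (22), configurations outside $\mathcal G\cap\mathcal G'$ therefore contribute $o(\rho\lambda^{1-\alpha})$ and $o(\rho/\lambda)$.

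**Step 3: the pair.** On $\mathcal G\cap\mathcal G'$, both $U$ and $U'$ equal $E(1+o(1))$, while $V,Y,Y'=o(E)$, all uniformly. Use (13) and put $\tilde X=(Y+Y')x$.

Throughout the resonant range, $r\asymp E$ and $\tilde Y\asymp Y+Y'$. For bounded $x$, we have $r/E\to1$ and $\tilde Y/(Y+Y')\to1$. Since $p>1$, dominated convergence shows that the expression averaged in (12) equals

$$(1+o(1))\,\rho\,(Y+Y')^{1+q-p}\int_{\mathbb R}(1+x^2)^{-p/2}dx,$$

uniformly on $\mathcal G\cap\mathcal G'$. The integral is $B$ for $p=\mu$ and $\pi$ for $p=2$. By uniform integrability, the restriction to $\mathcal G\cap\mathcal G'$ can be dropped from the average. ∎

For large $E$, Eq. (19) gives $\lambda^\alpha\le\eta^\alpha+C\rho\lambda^{1-\alpha}+\frac12\lambda^\alpha$. For bounded $E$ we have $\lambda\asymp1$ and $|G|\le1/Y$. Together with (15) and (20), this shows that at all energies

$$\lambda\asymp\eta+\rho^{1/(\mu-1)},\qquad \langle|G|^2\rangle\le C\rho/\lambda+Cb^{-2}. \tag{23}$$

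### 4.2 Integration over energy

Take $\eta=1/(2T)$ and $E=\varepsilon E_T$, with $\varepsilon$ in a compact subset of $(0,\infty)$. Then $\sigma\asymp\eta$. By (9),

$$Y+Y'\overset d=\frac{1+uZ}{T},\qquad u=2^{1/\alpha}\sigma T .$$

Equation (19) becomes $\Phi(u)=D\varepsilon^{-1-\mu}(1+o(1))$. This is the counterpart, for a pair of sites, of the width equation derived in [5] for strong diagonal disorder.

The function $\Phi(u)=u^{\mu-1}/\langle(u^{-1}+Z)^{1-\alpha}\rangle$ increases continuously from $0$ to $\infty$. Hence $u$ converges to the unique root $u(\varepsilon)$ of $\Phi(u)=D\varepsilon^{-1-\mu}$. Put $\Psi(u)=\langle(1+uZ)^{-1}\rangle$. Since $\eta E^{\mu-1}\to0$, Eq. (20) gives

$$\frac\eta\pi\langle|G|^2\rangle=\frac\alpha2E^{-1-\mu}\big[\Psi(u(\varepsilon))+o(1)\big], \tag{24}$$

locally uniformly in $\varepsilon$.

By (23), the energies $|E|\le E_T/K$ and $|E|\ge KE_T$ contribute to (8) at most

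$$CT^{-\theta}\big(K^{\mu-\frac{\mu+1}{\mu-1}}+K^{-\mu}\big)+C/T .$$

Both powers of $K$ are negative, and $\theta<2/3$. Letting $T\to\infty$ and then $K\to\infty$, we obtain

$$T^\theta\,\overline R(T)\to\int_0^\infty\alpha\varepsilon^{-1-\mu}\,\Psi(u(\varepsilon))\,d\varepsilon=\Gamma(1-\theta)\,C_\mu .$$

For the last equality, substitute $\varepsilon^{-\mu}=(\Phi/D)^{\mu/(\mu+1)}$ and integrate by parts. The integral converges and the boundary terms vanish, because $\Phi^{\mu/(\mu+1)}=O(u^\theta)$ and $\Psi=O(1/u)$ as $u\to\infty$.

Since $R\ge0$, Karamata's Tauberian theorem [17] yields

$$\int_0^tR(t')\,dt'\sim\frac{C_\mu}{1-\theta}\,t^{1-\theta}. \tag{25}$$

This already excludes every stretched exponential. To obtain (5) we must also rule out oscillations of $R$.

## 5 A sum rule for the energy derivative

Define $\zeta=\eta\,\partial_zG/\operatorname{Im}G$. The spectral representation gives $|\zeta|\le1$. We show that $\zeta$ is small whenever $\eta\ll\lambda$. The argument is in the spirit of the fluctuation and contraction bounds for trees in [15].

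**Lemma 5.** *If $\eta\le\rho^{1/(\mu-1)}$, then*

$$\langle|\zeta|^2\operatorname{Im}G\rangle\le C\rho\,(\eta/\lambda)^{1/(2-\alpha)} . \tag{26}$$

*Proof.* In this range, (11) and (23) give

$$\lambda^{\mu-1}\asymp\rho,\qquad \langle\operatorname{Im}G\rangle\le C\rho,\qquad \langle|G|^2\rangle\le C\rho/\lambda .$$

Let $n=\langle|G|^\alpha s\rangle$. We have $c\lambda^{-\alpha}\mathbb P(\mathcal B)\le n\le m$, so Lemma 2 gives $n\asymp\lambda^\alpha$.

Introduce $y_0=\eta$ and $\zeta_0=1$, so that $Y=\sum_{k\ge0}y_k$. Differentiating (7) gives

$$\zeta=(G/\overline G)\,S,\qquad S=\frac1Y\sum_{k\ge0}y_k\zeta_k . \tag{27}$$

For $j\ge1$, let $S_j$ be the same weighted mean with child $j$ omitted.

**Step 1: the sum rule.** Adding a child with squared hopping $\xi$ gives $\tilde G=G/(1-\xi GG')$. The Mecke formula therefore gives

$$\Big\langle|G|^2\sum_{j\ge1}y_j(Y-y_j)|S_j|^2\Big\rangle=\int_0^\infty\alpha\xi^{-\alpha}\Big\langle\frac{\operatorname{Im}G\,\operatorname{Im}G'}{|1-\xi GG'|^2}\,|\zeta|^2\Big\rangle d\xi .$$

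Replacing $S_j$ by $\zeta_j$ on the left replaces $\zeta$ by $\zeta'$ on the right. The kernel is symmetric in the two copies, so the value does not change. It is finite because $|G|Y\le1$.

Now use the identity for a weighted variance,

$$\mathcal V_j:=\frac{\sum_{k,l\ne j}y_ky_l|\zeta_k-\zeta_l|^2}{2(Y-y_j)}=\sum_{k\ne j}y_k|\zeta_k|^2-(Y-y_j)|S_j|^2,$$

where $k,l\ge0$. Multiply by $|G|^2y_j$, sum over $j\ge1$, average, and replace $S_j$ by $\zeta_j$. All terms without a factor $y_0=\eta$ cancel, leaving

$$\Big\langle|G|^2\sum_{j\ge1}y_j\mathcal V_j\Big\rangle=\eta\Big\langle|G|^2\sum_{j\ge1}y_j(1-|\zeta_j|^2)\Big\rangle\le C\eta\rho . \tag{28}$$

**Step 2: small variance.** Let $\zeta_*$ and $\Delta$ be the mean and variance of $\zeta$ under the probability weight $|G|^\alpha s/n$.

On the left of (28), keep only the terms with $l\ge1$, and use $Y-y_j\le Y$. Apply the Mecke formula to the two children $j$ and $l$. Restrict each added child to $r\le Y$, so that $\tilde Y\le3Y$ and $|\tilde U|\le3|U|$.

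Integration over $r$ gives, for each added child, the factor $\frac{\alpha}{1-\alpha}Y^{1-\alpha}|G'|^\alpha s'$. The average over child $l$ replaces $|\zeta_k-\zeta_l|^2$ by $|\zeta_k-\zeta_*|^2+\Delta$. Jensen's inequality in $k$ then gives

$$n^2\big\langle|G|^2Y^{2-\mu}\big(|S-\zeta_*|^2+\Delta\big)\big\rangle\le C\eta\rho .$$

On $\mathcal B$ we have $n^2|G|^2Y^{2-\mu}\asymp1$. By Lemma 2,

$$\big\langle|S-\zeta_*|^2+\Delta;\mathcal B\big\rangle\le C(\eta/\lambda)\,\mathbb P(\mathcal B).$$

In particular, $\Delta\le C\eta/\lambda$.

**Step 3: small mean.** On $\mathcal B$ we have $|G|^\alpha s\asymp\lambda^{-\alpha}$. Hence

$$\langle|\zeta-\zeta_*|^2;\mathcal B\rangle\le C\lambda^\alpha n\Delta\le C(\eta/\lambda)\,\mathbb P(\mathcal B).$$

Since $|G/\overline G-1|=2s$, Eq. (27) implies $2s|\zeta_*|\le|S-\zeta_*|+|\zeta-\zeta_*|$. Square this inequality and average over $\mathcal B$, where $s\ge c$. We obtain $|\zeta_*|^2\le C\eta/\lambda$, and thus

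$$\langle|G|^\alpha s|\zeta|^2\rangle=n\,(\Delta+|\zeta_*|^2)\le C\lambda^\alpha\,\eta/\lambda .$$

Finally, use $\operatorname{Im}G\le Y^{\alpha-1}|G|^\alpha s$ when $Y\ge\delta\lambda$, and $\operatorname{Im}G\le\delta\lambda|G|^2$ otherwise. This gives

$$\langle|\zeta|^2\operatorname{Im}G\rangle\le C\rho\,(\delta^{\alpha-1}\eta/\lambda+\delta).$$

The choice $\delta=(\eta/\lambda)^{1/(2-\alpha)}$ proves (26). ∎

## 6 Removing the time average

Fix a large $K$. Choose a Lipschitz function $0\le\chi\le1$, supported in $[1/K,2K]$ and equal to one on $[2/K,K]$. Write

$$1=\chi_0(x)+\chi(x)+\chi(-x)+\chi_\infty(x),$$

with $\chi_0$ supported in $|x|\le2/K$ and $\chi_\infty$ in $|x|\ge K$.

Insert these cutoffs, evaluated at $x/E_t$, into the integral defining $A$. Since $\nu$ is even,

$$A(t')=A_0(t')+2\operatorname{Re}A_\chi(t')+A_\infty(t').$$

The estimates below hold as $t\to\infty$, uniformly for $t\le t'\le2t$.

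### 6.1 High and low energies

The tail of the density of states gives $\langle|A_\infty|^2\rangle\le CK^{-\mu}t^{-\theta}$.

For the low energies take $\eta=1/t'$. By residues,

$$\int\frac{e^{-iEt'}\,dE}{(x-E-i\eta)^2}=-2\pi t'\,e^{-1}e^{-ixt'} .$$

Inserting the factor $\chi_0(E/E_t)-\chi_0(x/E_t)$ into this integral makes it $O(\ln t/E_t)$, uniformly in $x$. Therefore

$$A_0(t')=-\frac{e}{2\pi}\int\chi_0(E/E_t)\,e^{-iEt'}\,\zeta\operatorname{Im}G\;dE+O(1/t).$$

Apply the Cauchy–Schwarz inequality with $\int\operatorname{Im}G\,dE=\pi$, and then Lemma 5:

$$\langle|A_0|^2\rangle\le C\int_{|E|\le2E_t/K}\rho\,(\eta/\lambda)^{1/(2-\alpha)}dE+O(t^{-2})\le CK^{-c}\,t^{-\theta}.$$

The integral is dominated by its upper limit because $1/(2-\alpha)>2/3>\theta$. The final constants do not depend on $K$.

### 6.2 Intermediate energies

Let $\nu_\chi(dx)=\chi(x/E_t)\nu(dx)$, and let $G_\chi$ be its Stieltjes transform. On a line $\operatorname{Im}z=\eta$, Minkowski's inequality gives, in $L^2(dE)$,

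$$\|G_\chi-\chi(\cdot/E_t)G\|\le C_KE_t^{-1/2},\qquad \|G_\chi\|,\ \|G\|\le(\pi/\eta)^{1/2}. \tag{29}$$

For $\eta\asymp1/t$, replacing $G_\chi$ by $\chi G$ in a quadratic form of norm $O(1/t)$ thus costs

$$O\big((tE_t)^{-1/2}\big)=O\big(t^{-\mu/(\mu+1)}\big)=o(t^{-\theta}).$$

**Concentration of $\nu_\chi$.** Fix $L$ and take $\eta=L/(2t)$. Then

$$\iint\frac{t^2(x-x')^2}{L^2+t^2(x-x')^2}\,\nu_\chi(dx)\nu_\chi(dx')=\nu_\chi(\mathbb R)^2-\frac\eta\pi\|G_\chi\|^2 . \tag{30}$$

Since $\nu((0,\infty))\le\frac12$, the Cauchy–Schwarz inequality bounds the first term on the right by $\frac12\int\chi^2\,d\nu$. The average of this bound is asymptotic to

$$\tfrac12\,t^{-\theta}\int\chi^2(\varepsilon)\,\alpha\varepsilon^{-1-\mu}d\varepsilon .$$

By (24) and (29), the average of the second term is asymptotic to the same expression with an extra factor $\Psi\big(u(\varepsilon L^{(\mu-1)/(\mu+1)})\big)$ in the integrand. This factor tends to one as $L\to\infty$. So $t^\theta$ times the average of (30) vanishes if we let $t\to\infty$ and then $L\to\infty$.

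Now split according to whether $t|x-x'|\le L$. We obtain, for $|\tau|\le ht$,

$$\Big\langle\iint|e^{-i\tau(x-x')}-1|\,\nu_\chi(dx)\nu_\chi(dx')\Big\rangle\le\big(\omega_K(h)+o(1)\big)t^{-\theta}, \tag{31}$$

where $\omega_K(h)\to0$ as $h\to0$. The left side bounds the absolute values of both

$$\langle|A_\chi(t+\tau)|^2\rangle-\langle|A_\chi(t)|^2\rangle\quad\text{and}\quad\langle A_\chi(t'+\tau)A_\chi(t'-\tau)\rangle-\langle A_\chi(t')^2\rangle .$$

**Interference between the levels $\pm E$.** Let $\varphi$ be the triangular probability density on $[-ht,ht]$, with $h<1$. Its Fourier transform has $\|\hat\varphi\|_1=2\pi/(ht)$. With $\eta=1/t$, Fourier inversion gives

$$e^{-2\eta t'}\!\int\!\varphi(\tau)A_\chi(t'+\tau)A_\chi(t'-\tau)\,d\tau=-\!\iint\! e^{-i(E_1+E_2)t'}\hat\varphi(E_1-E_2)\,G_\chi(z_1)G_\chi(z_2)\,\frac{dE_1dE_2}{4\pi^2},$$

where $z_j=E_j+i\eta$. By (29) and Young's inequality, we may replace $G_\chi$ by $\chi G$ at a cost $o(t^{-\theta})$. Next write

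$$G(z_1)G(z_2)=\int_0^1\big[vU(z_1)+(1-v)U(z_2)\big]^{-2}dv .$$

The bracket has the form treated in (10). Hence $|\langle G(z_1)G(z_2)\rangle|\le C_KE_t^{-2}$ on the support of the cutoffs. The averaged double integral is then $O(1/(tE_t))=o(t^{-\theta})$. Using (31) and letting $h\to0$, we conclude that $\langle A_\chi(t')^2\rangle=o(t^{-\theta})$.

### 6.3 Proof of part (i)

We have $\langle(2\operatorname{Re}A_\chi)^2\rangle=2\langle|A_\chi|^2\rangle+2\operatorname{Re}\langle A_\chi^2\rangle$. The estimates above therefore give

$$\Big|\sqrt{R(t')}-\sqrt{2\langle|A_\chi(t')|^2\rangle}\Big|\le\big(CK^{-c}+o(1)\big)\,t^{-\theta/2}.$$

Apply (31), and let $t\to\infty$, then $h\to0$, then $K\to\infty$. We obtain

$$\lim_{h\to0}\ \limsup_{t\to\infty}\ \sup_{t\le t'\le(1+h)t}t^{\theta/2}\big|\sqrt{R(t')}-\sqrt{R(t)}\big|=0 .$$

By (25), the mean of $t^\theta R(t')$ over $t\le t'\le(1+h)t$ tends to $C_\mu(1+O(h))$. Together these two statements give $t^\theta R(t)\to C_\mu$. ∎

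## 7 The frozen-dynamics transition

### 7.1 Lower bounds for $\mu\le1$

By (8) and (15), $\overline R$ is at least a constant times $\int\rho\,dE$ over any set of energies where $\sigma\le C\eta$. We find such energies by a fractional-moment argument similar to that of [10].

For $\alpha<\beta<1$ let

$$M=\langle|G|^\alpha s^\beta\rangle=\langle|G|^{\alpha+\beta}Y^\beta\rangle<\infty .$$

Hölder's inequality and $a\le C$ give $\sigma\le CM^{1/\beta}$. Use $Y^\beta\le\eta^\beta+\sum_ky_k^\beta$, the Mecke formula and (17) to get

$$M\le\eta^\beta\langle|G|^{\alpha+\beta}\rangle+CMJ,\qquad J=\Big\langle\int_0^\infty\frac{r^{\beta-\alpha-1}\,dr}{\big(\big|r-|U|\big|+\eta\big)^{\alpha+\beta}}\Big\rangle . \tag{32}$$

So $\sigma\le C\eta$ whenever $J$ is small and $\langle|G|^{\alpha+\beta}\rangle$ is bounded.

For $\mu<1$ take $\beta=1/2$. Then $J\le C\langle|G|^\mu\rangle\le CE^{-\mu}$, and (11) bounds $\langle|G|^{\alpha+\beta}\rangle$. Hence $\sigma\le C\eta$ for all $E$ above a fixed constant. This proves part (iii).

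For $\mu=1$ put $\ell=\ln(1/\eta)$ and take $\beta=\frac12+\frac1\ell$. Consider $K\ell\le E\le2K\ell$, with $K$ fixed and $\eta\to0$. Splitting the integral in (32) at $|U|/2$ and $2|U|$ gives

$$J\le C\ell\,\langle|G|+|G|^{1-1/\ell}\rangle .$$

Lemma 3 with exponents $(1,0)$ gives $\langle|G|;\mathcal R\rangle\le C\ell/E^2$. On $\mathcal R$ we have $|G|^{\pm1/\ell}\le C$, and outside it $|G|\le2/E$. Hence $\langle|G|^p\rangle\le C/E$ for $|p-1|\le1/\ell$, and $J\le C/K$.

For large $K$ we conclude that $\sigma\le C\eta$ on this interval. The interval carries $\int\rho\,dE\ge c/\ell$, which proves the lower bound in part (ii).

### 7.2 Upper bound for $\mu=1$

We first show that $\lambda\ge e^{-Cb}$. We may assume that $\lambda$ is small. With the sign and the constant $K$ of (16), define

$$\mathcal A^*=\mathcal A_{2K}\cap\{Y\le\sqrt\lambda\},\qquad I=\langle\sqrt Y;\mathcal A^*\rangle,\qquad m_1=\langle\sqrt{\operatorname{Im}G};\,s\ge\sqrt\lambda\rangle .$$

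Since $\mathcal A^*\supset\mathcal A^0$, we have $0<I<\infty$.

Use $\sqrt Y\ge\sum_{k\ge1}y_k/\sqrt Y$ and the Mecke formula. To a configuration in $\mathcal A^0$, add a child with $s'\ge\sqrt\lambda$ and $K\lambda\le y\le\sqrt\lambda/(2K)$. Then $r\le1/(2K)$ and $\tilde Y\le2y$, so the new configuration lies in $\mathcal A^*$. The intensity in $y$ is $\frac12\sqrt{\operatorname{Im}G'}\,y^{-3/2}dy$. Therefore

$$I\ge c\,m_1\ln(1/\lambda).$$

Next apply (14) to $m_1$, with $2K$ in place of $K$ and both copies in $\mathcal A^*$. Restrict the integral to $Y+Y'\le|\tilde X|\le c'(Y+Y')/\sqrt\lambda$. For a small constant $c'$ this range is allowed in (14), and $\tilde s\ge\sqrt\lambda$ on it. The integrand is at least $c\sqrt{Y+Y'}/|\tilde X|$. Therefore

$$m_1\ge c\,\rho\,I\ln(1/\lambda).$$

Combining the two inequalities gives $\rho\ln^2(1/\lambda)\le C$. Since $\rho=1/(2b^2)$, this is the claim $\lambda\ge e^{-Cb}$.

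It follows that $\langle|G|^2\rangle\le\langle Y^{-2}\rangle\le Ce^{2Cb}$. The energies with $b\le\ell/(4C)$ thus contribute $O(\ell\sqrt\eta)$ to (8). At the other energies, $\eta|G|^2\le\operatorname{Im}G$, and (11) bounds the contribution by $C/\ell$. This completes the proof of part (ii). ∎

## 8 Conclusions and discussion

In the weakly ergodic phase with $1<\mu<2$, the averaged survival probability decays as a power of time, with the exponent (5) and the amplitude (6). The line $\mu=1$ identified in [1] is confirmed as the boundary of frozen dynamics. It separates algebraic decay from saturation, and the time-averaged decay on it is logarithmic. The matrices enter the proof only through Appendix A, so the theorem also covers Lévy matrices with symmetric power-law entries.

There is no conflict with [5], where the energy is confined to a narrow strip and the diagonal disorder dominates. Our results take $N\to\infty$ first and average over the whole spectrum. They do not describe finite-size crossovers or energy-filtered wave packets.

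The mechanism needs unbounded hopping, so we make no claim about the Anderson model on random regular graphs. The theorem does show that the multifractal RP model cannot supply a stretched-exponential law for that problem through its own unfiltered survival probability in this phase.

## Appendix A. The thermodynamic limit

Laplace's method applied to (1) shows that $g_N=-2\ln E_0/\ln N$ tends to $g_*$. Since $g_*<0$, we have $W/E_0\to0$.

Let $p_N$ be the density of $v=\ln(|H_{12}|/E_0)$. Then

$$\ln\frac{p_N(v)}{p_N(0)}=\ln N\,\Big[F\Big(g_N-\frac{2v}{\ln N}\Big)-F(g_N)\Big]\to-\mu v .$$

By concavity this expression is at most $-\mu_Nv$, where $\mu_N=2F'(g_N)\to\mu$. Dominated convergence and (2) give $Np_N(0)\to\mu$. Hence

$$Np_N(v)\to\mu e^{-\mu v},\qquad Np_N(v)\le Ce^{-\mu_Nv}. \tag{33}$$

Let $H^\delta$ be $H/E_0$ with the diagonal and all entries of modulus at most $\delta$ removed. Given $H^\delta$, the removed off-diagonal entries are independent and symmetric. Duhamel's formula and (33) then give, as long as $\mathbb P(|H_{12}|\le\delta E_0)\ge1/2$,

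$$\big\langle\|(e^{-itH/E_0}-e^{-itH^\delta})e_1\|^2\big\rangle\le Ct^2\big(\delta^{2-\mu_N}+W^2/E_0^2\big). \tag{34}$$

For fixed $\delta$, the matrix $H^\delta$ is a weighted Erdős–Rényi graph of bounded mean degree. By (33), the ball of any fixed radius around site 1 converges in total variation to the corresponding ball of the tree with bonds below $\delta$ removed. Signs are irrelevant on a tree.

We can therefore let $\delta_N\to0$ and the radius grow so slowly that the two balls can be coupled to coincide with probability tending to one. After relabeling, $H^{\delta_N}\psi\to\mathcal H\psi$ in probability for every finitely supported $\psi$.

These vectors form a core for $\mathcal H$. Along almost surely convergent subsequences we thus have strong resolvent convergence, and hence strong convergence of the evolution operators [18]. Together with (34), this shows that $(e^{-itH/E_0})_{11}$ converges in law to $A(t)$. These variables are bounded by one, so $R(t)=\langle|A(t)|^2\rangle$. ∎
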